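\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof that Drifted Internal Diffusion Limited Aggregation Converges to a True Heat Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\small\textsc{Abstract:} Lucas proved that the iDLA cluster grown from drifted random walks converges, after a parabolic rescaling, to a bounded set over which caloric functions have the mean value property. We give a short proof of this theorem, based on the Green potential of the cluster itself. It needs no sandpile model, no abelian property, no estimate of hitting distributions and no regularity theory for free boundaries.
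\normalsize

\bigskip

\textbf{Keywords:} Internal Diffusion Limited Aggregation, Shape Theorem, Green Potential, Parabolic Obstacle Problem\footnote{\textbf{MSC classes:} 60G50, 60K35, 35K05, 35R35.}.
\end{center}

\tableofcontents

\section{Introduction}

Internal Diffusion Limited Aggregation (iDLA) is a growth model due to Meakin and Deutch \cite{MD} and to Diaconis and Fulton \cite{DF}. Particles leave the origin one after another, and each performs a random walk until it finds a vacant site, where it stays.

For the simple random walk, Lawler, Bramson and Griffeath \cite{LBG} showed that the cluster is asymptotically a Euclidean ball. Its fluctuations are at most logarithmic, by the work of Asselah and Gaudilli\`ere \cite{AG} and of Jerison, Levine and Sheffield \cite{JLS}. Levine and Peres \cite{LP} allowed several sources, and described the limit through an obstacle problem.

Walks with a drift were considered by Blach\`ere \cite{Bl}, who settled the one-dimensional case. Lucas \cite{Lucas} then found the limiting shape in every dimension $d\ge2$. It is a \emph{true heat ball}: the unweighted average of a caloric function over it is the value of that function at the origin. The purpose of this paper is to give a short proof of his result.

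Fix $d\ge 2$ and $p\in(0,1)$, and put $m=d-1$ and $a=\frac{1-p}{2m}$. Let $S,S^1,S^2,\dots$ be independent random walks on $\Zd$, started at $0$, with step law
\begin{equation}\label{law}
\IP(S(1)=\pm e_i)=a\quad(1\le i\le m),\qquad \IP(S(1)=e_d)=p .
\end{equation}
Set $A_0=\emptyset$ and $A_j=A_{j-1}\cup\{X_j\}$, where $X_j$ is the first site of $S^j$ outside $A_{j-1}$. With $L=n^{1/(d+1)}$, the normalised cluster is
$$\cA_n=\left\{(z,t)\in\IR^m\times\IR:\ (\lfloor Lz\rfloor,\lfloor L^2t\rfloor)\in A_n\right\},$$
where integer parts are taken coordinatewise. We refer to $z$ as space and to $t$ as time.

\begin{theorem}[Lucas]\label{main}
There is a deterministic open set $D\subset\IR^{m}\times(0,\infty)$, with $0\in\overline D$, such that:
\begin{enumerate}
\item Almost surely, $\cA_n\to D$ in the Hausdorff distance, and each compact subset of $D$ is contained in $\cA_n$ for all large $n$.
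\item We have $|D|=1$. If $\phi$ is $C^\infty$ and satisfies $a\Delta\phi+p\,\partial_t\phi=0$ in a neighbourhood of $\overline D$, then
$$\int_D\phi(z,t)\,dz\,dt=|D|\,\phi(0).$$
\item $D$ is bounded.
\end{enumerate}
\end{theorem}

This contains Theorem 1.1 of \cite{Lucas}. The second class of drifted walks studied there is covered in section \ref{extension}.

The only earlier proof we know is that of \cite{Lucas}. It builds a drifted divisible sandpile, proves that discrete least supercaloric majorants converge to a continuous one, and appeals to \cite{CPS} for the fact that $\partial D$ is negligible. The sandpile is then compared with iDLA from the inside. The outer bound and the boundedness come from separate layer-by-layer arguments in space and in time, each based on an estimate of hitting distributions.

We study instead a single function $w_n$, the Green potential of $n\delta_0-\one_{A_n}$. Two applications of the Borel--Cantelli lemma show that $w_n$ almost solves an obstacle problem, and that no site of the cluster is very hard to reach. The rest is deterministic. One optional stopping argument yields both the boundedness and the outer bound, and an energy identity identifies the limit. Apart from textbook tools, we use only the local central limit theorem.

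Several ideas are borrowed. The normalisation, the limiting equation and the decomposition of the walk into layers are those of \cite{Lucas}. The comparison of $n$ times Green's function with its sum over occupied sites goes back to \cite{LBG}, and Lemma \ref{product} is a multiplicative form of the martingales of \cite{JLS}. The quadratic test function in Proposition \ref{nondeg} comes from the nondegeneracy lemma for obstacle problems \cite{Ca}, used for sandpiles in \cite{LP,Lucas}. An iterative outer bound that avoids harmonic measure estimates was given, by another method, in \cite{DLYY}. The potential of the random set itself is also the main tool in recent work on centrally excited walks \cite{BNPS}. Scaling limits of sandpiles are obtained from compactness and uniqueness in \cite{PS,BG}, and the energy argument is standard for variational inequalities \cite{Fr}.

\section{Heuristics}

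This section only motivates the definition of $w_n$. Imagine that each particle keeps walking after it has settled, and write $g(x)$ for the mean number of visits of $S$ to $x$. The $n$ complete walks visit $x$ about $ng(x)$ times. The parts that come after settling start one from each site of $A_n$, and account for about $\sum_{y\in A_n}g(x-y)$ of these visits.

The difference $w_n(x)$ should therefore be close to the number of visits made before settling. That number is nonnegative, and it is zero outside the cluster. Proposition \ref{obstacle} shows that $w_n$ has these two properties up to a small error, and Proposition \ref{unique} shows that in the continuum they determine the shape.

\section{Green's function and the obstacle problem}

\subsection{Definitions and notations}

Constants $C$ depend only on $d$ and the step law, and may change from line to line. For $\xi=(z,t)\in\IR^m\times\IR$ we set
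$$\|\xi\|=\left(|z|^2+|t|\right)^{1/2}.$$
This parabolic norm satisfies the triangle inequality and defines the usual topology. Each step of $S$ has norm $1$, and
\begin{equation}\label{super}
\|S(k)\|^2-k\ \text{ is a supermartingale,}
\end{equation}
since a step in space adds $1$ to $|z|^2$ on average, and a step in time adds at most $1$ to $|t|$.

For a site $x=(z,k)\in\Zd$, write $\hat x=(z/L,k/L^2)$, so that $\|\hat x\|=\|x\|/L$. The \emph{cell} of $x$ is $\hat x+[0,L^{-1})^m\times[0,L^{-2})$. It has volume $L^{-m-2}=1/n$, and $\cA_n$ is the union of the cells of the sites of $A_n$. Thus $|\cA_n|=1$.

The discrete and continuous heat operators are
$$\cK f(x)=\IE f(x-S(1))-f(x),\qquad \fK=a\Delta-p\,\partial_t,$$
where $\Delta$ acts on the space variables. Their Green's functions are
$$g(x)=\sum_{k\ge0}\IP(S(k)=x),\qquad
G(z,t)=\frac1p\left(\frac{p}{4\pi at}\right)^{m/2}\exp\left(-\frac{p|z|^2}{4at}\right)\quad(t>0),$$
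with $G=0$ for $t\le0$. They satisfy $\cK g=-\delta_0$ and $\fK G=-\delta_0$. The function $G$ is locally integrable and smooth away from the origin. Since $G(\lambda z,\lambda^2t)=\lambda^{-m}G(z,t)$, it is bounded on $\{\|\xi\|\ge r\}$ for every $r>0$.

The \emph{potential of the cluster} is
\begin{equation}\label{defw}
w_n(x)=ng(x)-\sum_{y\in A_n}g(x-y),\qquad\text{so that}\qquad \cK w_n=\one_{A_n}-n\delta_0 .
\end{equation}
To normalise it, put $G_n(z,t)=L^mg(\lceil Lz\rceil,\lceil L^2t\rceil)$. Then $G_n(\hat x-\eta)=L^mg(x-y)$ for every $\eta$ in the cell of $y$, which gives the exact identities
\begin{equation}\label{scaled}
L^{-2}\,ng(x)=G_n(\hat x),\qquad L^{-2}\sum_{y\in A_n}g(x-y)=(G_n*\one_{\cA_n})(\hat x).
\end{equation}

\subsection{Convergence of Green's function}

\begin{lemma}\label{green}
\begin{enumerate}
\item[(a)] For every $k\in\IZ$, $\sum_{z\in\IZ^m}g(z,k)\le1/p$. In particular $g\le 1/p$.
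\item[(b)] For every $r>0$, $G_n\to G$ uniformly on $\{\|\xi\|\ge r\}$.
\item[(c)] Uniformly over $\xi\in\IR^d$ and measurable sets $B$ with $|B|\le1$, we have $(G*\one_B)(\xi)\le C$ and $((G_n-G)*\one_B)(\xi)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_j$ be the space position of $S$ when it first enters the layer $\IZ^m\times\{j\}$. The walk passes exactly once from layer $k\ge0$ to layer $k+1$, and the mean number of its steps from $(z,k)$ to $(z,k+1)$ is $pg(z,k)$. Hence
\begin{equation}\label{layers}
p\,g(z,k)=\IP(Y_{k+1}=z)\qquad(k\ge0).
\end{equation}
As $g$ vanishes on negative layers, this proves (a).

The increments of $Y$ are i.i.d.\ and symmetric, with exponential tails and covariance matrix $(2a/p)I$, and they charge $0$ and each $\pm e_i$. The local central limit theorem \cite[\S7, P9]{Sp} therefore states that
\begin{equation}\label{lclt}
\sup_{z\in\IZ^m}\ j^{m/2}\,\big|\IP(Y_j=z)-pG(z,j)\big|\longrightarrow0\qquad(j\to\infty).
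\end{equation}
Let $\epsilon>0$. By \eqref{layers}, \eqref{lclt}, and the scaling and uniform continuity of $G$ on $\{t\ge\epsilon\}$, we have $G_n\to G$ uniformly on that set. On $\{t\le-\epsilon\}$ both functions vanish for large $n$.

For the remaining slab we use the bound
\begin{equation}\label{tail}
\IP(Y_j=z)\le Cj\,|z|^{-m-2}\qquad(j\ge1,\ z\ne0).
\end{equation}
To prove it, split $Y_j$ into independent blocks of $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ steps. If $Y_j=z$, one of the blocks has length at least $|z|/2$. This has probability at most $C(\sqrt j/|z|)^{m+2}$, by Markov's inequality and the standard moment bound $\IE|Y_i|^{m+2}\le Ci^{(m+2)/2}$. Given that block, the other takes the required value with probability at most $Cj^{-m/2}$, by \eqref{lclt}. This gives \eqref{tail}.

Likewise $G(z,t)\le C|t|\,|z|^{-m-2}$. So if $\epsilon\le r^2/2$ and $n$ is large, both $G_n$ and $G$ are at most $C\epsilon r^{-m-2}$ on $\{\|\xi\|\ge r,\ |t|\le\epsilon\}$. Letting $\epsilon\to0$ proves (b).

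Finally, $G$ and $G_n$ have integral at most $1/p$ on each time slice, by (a). Hence
$$G*\one_B\le\frac2p+\sup_{|t|\ge1}G,\qquad |(G_n-G)*\one_B|\le\frac{4\epsilon}p+\sup_{|t|\ge\epsilon}|G_n-G|,$$
and (c) follows from (b).
\end{proof}

\subsection{The continuous obstacle problem}

Let $\rho:\IR^d\to[0,1]$ be measurable with bounded support. Then $G*\rho$ is continuous on $\IR^d$, and we define the continuous function
$$u_\rho=G-G*\rho\qquad\text{on }\IR^d\setminus\{0\}.$$
It satisfies $\fK u_\rho=\rho-\delta_0$ as a distribution on $\IR^d$. We call $\rho$ \emph{balanced} if
$$u_\rho\ge0\qquad\text{and}\qquad\rho=1\ \text{ a.e.\ on }\{u_\rho>0\}.$$
The existence of a balanced density will come from iDLA, in Theorem \ref{shape}.

\begin{proposition}\label{unique}
Up to null sets, there is at most one balanced density. If $\rho$ is balanced, then $D=\{u_\rho>0\}$ is a bounded open subset of $\{t>0\}$ with $0\in\overline D$. Moreover $\rho=\one_D$ a.e., and $D$ satisfies point 2 of Theorem \ref{main}.
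\end{proposition}

\begin{proof}
Write $u=u_\rho$. The set $D$ is open, and it lies in $\{t>0\}$ because $u\le G$. It is bounded because $\rho=1$ a.e.\ on it. Its closure contains $0$ because $G(0,t)\to\infty$ as $t\downarrow0$. Thus $u$ is integrable, with compact support $\overline D$.

The operator $\fK$ multiplies Fourier transforms by $-(a|\zeta|^2+ip\omega)$, where $(\zeta,\omega)$ is dual to $(z,t)$. So Plancherel's theorem shows, for real $f$, that
\begin{equation}\label{energy}
f,\ \fK f\in L^2\quad\Longrightarrow\quad \partial_tf,\ \nabla_z f,\ \nabla_z^2f\in L^2\ \text{ and }\ \int f\,\fK f=-a\int|\nabla_z f|^2 .
\end{equation}

\emph{Uniqueness.} Let $\tilde\rho$ also be balanced, and set $f=u_\rho-u_{\tilde\rho}=G*(\tilde\rho-\rho)$. This function is continuous with compact support, and $\fK f=\rho-\tilde\rho$. Where $f>0$ we have $u_\rho>0$, hence $\rho=1\ge\tilde\rho$ a.e. The case $f<0$ is symmetric. So $f\,\fK f\ge0$ a.e., and \eqref{energy} forces $\nabla_zf=0$. Having compact support, $f$ is zero, and $\rho=\tilde\rho$ a.e.

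\emph{The density is an indicator.} Take $\chi\in C_c^\infty$ equal to $1$ near the origin. Then $f=u-\chi G$ is bounded with compact support, and $\fK f-\rho\in C_c^\infty$. By \eqref{energy}, the derivatives $\partial_tu$, $\nabla_zu$ and $\nabla_z^2u$ are locally in $L^2$ away from the origin.

Recall that a locally integrable weak partial derivative of a function vanishes a.e.\ on the zero set of that function. (On almost every line in the given direction the function is absolutely continuous, and its derivative, where it exists, is zero at every non-isolated zero.) Applying this to $u$, and then to its first space derivatives, gives $\rho=\fK u=0$ a.e.\ on $\{u=0\}$. So $\rho=\one_D$ a.e.

\emph{Mean value property.} Let $\phi$ be as in Theorem \ref{main}. Since $u$ is supported in $\overline D$, we may test $\fK u=\one_D-\delta_0$ against $\phi$, multiplied by a cutoff equal to $1$ near $\overline D$. This gives
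$$\int_D\phi-\phi(0)=\int_D u\,(a\Delta\phi+p\,\partial_t\phi)=0 .$$
The choice $\phi=1$ shows that $|D|=1$.
\end{proof}

\section{Drifted iDLA}

\subsection{Two probabilistic estimates}

\begin{lemma}\label{product}
Let $B\subset\Zd$, and let $f:\Zd\to[0,\infty)$ satisfy $\IE f(y+S(1))\le f(y)$ for all $y\in B$. Then
$$\IE\Big[\one_{A_n\subset B}\prod_{y\in A_n}f(y)\Big]\le f(0)^n .$$
\end{lemma}

\begin{proof}
Call the quantity in brackets $\Pi_n$, so that $\Pi_0=1$ and $\Pi_j\le\Pi_{j-1}f(X_j)$. Condition on the first $j-1$ walks. If $A_{j-1}\subset B$, then $f(S^j)$, stopped when $S^j$ leaves $A_{j-1}$, is a nonnegative supermartingale, so $f(X_j)$ has conditional mean at most $f(0)$. Otherwise $\Pi_{j-1}=0$. Hence $\IE\Pi_j\le f(0)\,\IE\Pi_{j-1}$.
\end{proof}

Set $M=(d+2)L\log n$, which is negligible compared with the scale $L^2$ of $w_n$. The cluster $A_n$ is connected, so all its sites and their neighbours lie in $[-n,n]^d$.

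\begin{proposition}[Approximate obstacle problem]\label{obstacle}
Almost surely, for all large $n$ and all sites $x\in[-n,n]^d$,
$$w_n(x)\ge-M,\qquad\text{and}\qquad w_n(x)\le M\ \text{ if }x\notin A_n .$$
\end{proposition}

\begin{proof}
Fix $x$ and $\theta=\pm1/L$, with $n$ so large that $|\theta|g\le1/2$. The function $f(y)=1+\theta g(x-y)$ satisfies
$$\IE f(y+S(1))-f(y)=\theta\,\cK g(x-y)=-\theta\one_{y=x}.$$
So Lemma \ref{product} applies with $B=\Zd$ when $\theta>0$, and with $B=\Zd\setminus\{x\}$ when $\theta<0$.

By \eqref{scaled} and Lemma \ref{green} (a) and (c), we have $\sum_{y\in A_n}g(x-y)^2\le CL^2$ for all $n$ beyond a deterministic threshold. Since $s-s^2\le\log(1+s)\le s$ for $|s|\le1/2$, it follows that
$$\sum_{y\in A_n}\log f(y)-n\log f(0)\ \ge\ -\theta w_n(x)-\theta^2\sum_{y\in A_n}g(x-y)^2\ \ge\ -\theta w_n(x)-C .$$
The two choices of $\theta$ thus give
$$\IE\big[e^{-w_n(x)/L}\big]\le e^C,\qquad \IE\big[\one_{x\notin A_n}\,e^{w_n(x)/L}\big]\le e^C .$$
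By Markov's inequality, the claim fails at $x$ with probability at most $2e^Cn^{-d-2}$. We conclude by a union bound over $(2n+1)^d$ sites and the Borel--Cantelli lemma.
\end{proof}

Given the cluster, let $h_n(x)$ be the mean number of visits of the independent walk $S$ to $x$ before it leaves $A_n$. Then $0\le h_n\le g\le1/p$, and $h_n=0$ outside $A_n$. Decomposing paths according to their last step shows that $\cK h_n=0$ on $A_n\setminus\{0\}$.

\begin{lemma}[Every site is accessible]\label{access}
Almost surely, for all large $n$, we have $h_n\ge n^{-3}$ on $A_n$.
\end{lemma}

\begin{proof}
Let $\pi_j$ be the conditional law of $X_j$ given $A_{j-1}$. It is carried by at most $2dj$ sites, so $\IP(\pi_j(X_j)<j^{-3})\le2d\,j^{-2}$. Almost surely, then, $\pi_j(X_j)\ge j^{-3}$ for all but finitely many $j$, and $\pi_j(X_j)>0$ for every $j$. Hence $\min_{j\le n}\pi_j(X_j)\ge n^{-3}$ for large $n$. For $j\le n$, a walk that leaves $A_{j-1}$ at $X_j$ visits $X_j$ before leaving $A_n$. Therefore $h_n(X_j)\ge\pi_j(X_j)$.
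\end{proof}

From now on we fix an outcome for which the conclusions of Proposition \ref{obstacle} and Lemma \ref{access} hold. Probabilities and expectations refer only to the auxiliary walk $S$.

\subsection{Bounds on the cluster}

The next result says that the cluster cannot enter a region where its potential is small. Put $N=3d+4$ and $c=1/(4N^2)$.

\begin{proposition}[Nondegeneracy]\label{nondeg}
Let $r>0$. For all large $n$, and every $x\in A_n$ with $\|x\|>rL$, there is a site $v$ with
$$\|v-x\|\le rL\qquad\text{and}\qquad w_n(v)>c\,r^2L^2 .$$
\end{proposition}

\begin{proof}
Define $s$ by $N(s+1)=rL$, and take $n$ so large that $s>0$ and $s^2/2\ge cr^2L^2$. For $0\le i\le N$, let $B_i=\{y\in\Zd:\|y-x\|\le i(s+1)\}$. Note that $0\notin B_N$. If the claim fails at $x$, then $w_n\le s^2/2$ on $B_N$.

Take $i<N$ and $y\in B_i\cap A_n$. We run the reversed walk $y-S$, whose generator is $\cK$, until the almost surely finite time
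$$\sigma=\min\{k\ge0:\ y-S(k)\notin A_n\ \text{ or }\ \|S(k)\|\ge s\},$$
and we set $V=y-S(\sigma)$. Up to and including time $\sigma$, the reversed walk stays in $B_{i+1}$. Before time $\sigma$ it is in $A_n\setminus\{0\}$, where $\cK w_n=1$ and $\cK h_n=0$. In view of \eqref{super}, the process
$$w_n(y-S(k))-\|S(k)\|^2,$$
stopped at $\sigma$, is a bounded submartingale.

If $V\in A_n$, then $\|S(\sigma)\|\ge s$, so its final value is at most $s^2/2-s^2$. If $V\notin A_n$, its final value is at most $M$, by Proposition \ref{obstacle}. Optional stopping and Proposition \ref{obstacle} give
$$-M\ \le\ w_n(y)\ \le\ M-\frac{s^2}{2}\,\IP(V\in A_n),$$
that is, $\IP(V\in A_n)\le4M/s^2$. Now $h_n(y-S(k))$, stopped at $\sigma$, is a bounded martingale, and $h_n$ vanishes outside $A_n$. Hence
$$h_n(y)=\IE\,h_n(V)\le\frac{4M}{s^2}\,\max_{B_{i+1}}h_n .$$
The resulting bound on $h_n(y)$ is trivial for $y\in B_i\setminus A_n$. Iterating it $N$ times and using Lemma \ref{access}, we get
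$$L^{1-N}=n^{-3}\le h_n(x)\le\frac1p\left(\frac{4M}{s^2}\right)^N=O\left(L^{-N}(\log n)^N\right).$$
The implied constant depends on $r$, but not on $x$. This is impossible for large $n$.
\end{proof}

\begin{lemma}\label{bounded}
The sets $\cA_n$ all lie in one bounded set.
\end{lemma}

\begin{proof}
Let $C_0=1+\sup_{\|\xi\|\ge1}G(\xi)$. By \eqref{scaled} and Lemma \ref{green} (b), for large $n$ we have $w_n(v)\le ng(v)\le C_0L^2$ whenever $\|v\|\ge L$. Proposition \ref{nondeg} with $r=\sqrt{C_0/c}$ then shows that $A_n$ has no site of norm greater than $(r+1)L$.
\end{proof}

\subsection{Limiting shape}

\begin{theorem}\label{shape}
A balanced density $\rho$ exists. Let $D=\{u_\rho>0\}$. Then every compact subset of $D$ is contained in $\cA_n$ for all large $n$, and $\cA_n\to D$ in the Hausdorff distance.
\end{theorem}

\begin{proof}
\emph{Convergence of the potential.} By Lemma \ref{bounded}, every subsequence of $(\one_{\cA_n})$ has a further subsequence that converges weak-$*$ in $L^\infty$ to some $\rho:\IR^d\to[0,1]$ with bounded support. Along it, or any of its subsequences,
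\begin{equation}\label{conv}
\hat x_n\to\xi\ne0\quad\Longrightarrow\quad L^{-2}w_n(x_n)\to u_\rho(\xi).
\end{equation}
Indeed, \eqref{scaled} and Lemma \ref{green} give
$$L^{-2}w_n(x_n)=G(\xi)-(G*\one_{\cA_n})(\hat x_n)+o(1).$$
Since $G(\hat x_n-\cdot)\to G(\xi-\cdot)$ in $L^1_{\mathrm{loc}}$, the convolution tends to $(G*\rho)(\xi)$.

The sites $x_n$ in \eqref{conv} lie in $[-n,n]^d$ for large $n$, because $L^2=o(n)$. Also $M=o(L^2)$. So Proposition \ref{obstacle} shows that $u_\rho\ge0$, and that $u_\rho(\xi)=0$ in \eqref{conv} if the $x_n$ are outside $A_n$.

\emph{Internal convergence.} Let $F$ be a compact subset of $\{u_\rho>0\}$. Suppose that $F\not\subset\cA_n$ for infinitely many $n$ of our subsequence. Then we can find sites $x_n\notin A_n$ whose cells meet $F$, and extract a limit $\hat x_n\to\xi\in F$. This gives $u_\rho(\xi)=0$, a contradiction. Hence $F\subset\cA_n$ for all large $n$ of the subsequence, and so $\rho=1$ a.e.\ on $F$.

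Thus $\rho$ is balanced. By Proposition \ref{unique}, it depends neither on the subsequence nor on the outcome. The whole sequence $\one_{\cA_n}$ therefore converges to $\rho$, so \eqref{conv} and the inclusion $F\subset\cA_n$ hold along the whole sequence.

\emph{External convergence.} Suppose that $x_n\in A_n$ and $\hat x_n\to\xi$ along some subsequence. We claim that $\xi\in\overline D$. Since $0\in\overline D$, we may assume that $\xi\neq0$. For $0<r<\|\xi\|$, Proposition \ref{nondeg} provides, for large $n$, sites $v_n$ with
$$\|\hat v_n-\hat x_n\|\le r\qquad\text{and}\qquad L^{-2}w_n(v_n)>cr^2 .$$
Any limit point $\eta$ of $(\hat v_n)$ satisfies $\|\eta-\xi\|\le r$, hence $\eta\ne0$, and $u_\rho(\eta)\ge cr^2$ by \eqref{conv}. So $\eta\in D$. Letting $r\to0$ proves the claim.

Now fix $\epsilon>0$. The sets $\cA_n$ are uniformly bounded and their cells shrink to points, so the claim implies that $\cA_n$ eventually lies within distance $\epsilon$ of $D$. Conversely, the bounded set $D$ lies within distance $\epsilon$ of a finite subset of itself, and this subset is eventually contained in $\cA_n$.
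\end{proof}

\subsection{Walks that can step against the drift}\label{extension}

Let $a,p>0$ and $b\ge0$ satisfy $2ma+p+2b=1$. Replace \eqref{law} by the law giving probability $a$ to each $\pm e_i$ with $i\le m$, probability $p+b$ to $e_d$, and probability $b$ to $-e_d$. The second class of walks in \cite{Lucas} is the case $a=b=\frac{1-p}{2d}$.

\begin{proposition}
Theorem \ref{main} holds for these walks, with this value of $a$.
\end{proposition}

\begin{proof}
The steps still have norm $1$, and \eqref{super} still holds. The only other place where the step law was used is Lemma \ref{green}, so it is enough to prove that lemma again.

Define $Y_j$ as before. The time needed to enter the next layer has mean $1/p$ and exponential tails. So the increments of $Y$ keep all the properties listed above, the covariance being given by Wald's identity.

The walk spends a mean time $1/p$ in layer $0$, and its probability of being there at time $k$ decays exponentially in $k$. Hence $p\,g(\cdot,0)$ is the law of a random vector $Z$ with exponential tails, which we take independent of $Y$. For $k\ge0$, the strong Markov property and the reflection of paths in layer $0$ give, respectively,
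$$p\,g(z,k)=\IP(Y_k+Z=z),\qquad g(z,-k)=\left(\frac b{p+b}\right)^kg(z,k).$$
This proves (a), and shows that $G_n\to0$ uniformly on $\{t\le-\epsilon\}$.

Both \eqref{lclt} and \eqref{tail} remain true with $Y_{j-1}+Z$ in place of $Y_j$. For \eqref{lclt}, condition on $Z$ and use $|G(z-Z,j-1)-G(z,j)|\le C(1+|Z|)j^{-(m+1)/2}$ for $j\ge2$. For \eqref{tail}, count $Z$ as one of the $j$ steps in the splitting. Since $g(z,-k)\le g(z,k)$, the bound on the slab $\{|t|\le\epsilon\}$ is unchanged, and (b) and (c) follow as before.
\end{proof}

\section{Conclusion}

Let $\rho$ be the balanced density, which exists by Theorem \ref{shape} and is unique by Proposition \ref{unique}, and let $D=\{u_\rho>0\}$. This set is deterministic. Theorem \ref{shape} applies to every outcome in an event of probability one, and gives point 1 of Theorem \ref{main}. Proposition \ref{unique} gives points 2 and 3, and shows that $D$ is an open subset of $\{t>0\}$ with $0\in\overline D$. The proof of Theorem \ref{main} is complete.

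\end{document}
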